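\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{as}[Def]{Assumption}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\newtheorem{nota}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teoA}{Theorem~\ref{presentable}}
\newtheorem*{teoB}{Theorem~\ref{raising}}
\newtheorem*{teoC}{Theorem~\ref{main}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\y}{\mathsf y}
\newcommand{\hC}{\widehat{\C}}
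\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Pw}{\text{-}\mathrm{Pw}}
\newcommand{\Cont}{\text{-}\mathrm{Cont}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\colim}{colim}

\title{Simpler proofs on soundness in the enriched context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proofs of three theorems of Tendas about a weakly sound class of weights $\Phi$. They concern (1) locally $\Phi$-presentable $\V$-categories, (2) raising the index of accessibility, and (3) equational presentations of monads that preserve $\Phi$-flat colimits. Our main result is a proof of the third, at full strength, using one function symbol for each arity and two families of equations. We also show that the second needs a boundedness hypothesis.
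\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ad\'amek, Borceux, Lack, and Rosick\'y \cite{ABLR} found that much of the theory of accessible categories survives when the $\lambda$-small limits are replaced by any \emph{sound} class of limits. Enriched versions were developed in \cite{LR,LT}, and rest on the following notion.

\begin{Def}
A locally small class of weights $\Phi$ is \emph{weakly sound} if, for every small $\Phi$-cocomplete $\C$, all $\Phi$-continuous $\V$-functors $\C\op\to\V$ are $\Phi$-flat.
\end{Def}

Tendas \cite{Ten} studies such classes in three parts, ending with what he calls the main characterization theorem \cite[Theorem~5.13]{Ten}. That theorem is our principal target, and is the subject of Part~3 below. We also treat the central theorem of each of the other two parts. No result of \cite{Ten} is used in our proofs.

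\medskip
\noindent\textbf{\underline{Part 1}.}
Section~\ref{sec-pres} is about \cite[Theorem~3.9]{Ten}, portions of which were known from \cite{LR}.

\begin{teoA}
Under Assumption~\ref{closure}, the locally $\Phi$-presentable $\V$-categories coincide with the cocomplete $\Phi$-accessible ones, with the complete $\Phi$-accessible ones, with those of the form $\Phi\Cont(\C,\V)$ for $\C$ small and $\Phi$-complete, and with the reflective subcategories of presheaf $\V$-categories closed under $\Phi$-flat colimits.
\end{teoA}

Here we only condense the known argument, using the idea behind Kelly's representability theorem \cite[Theorem~4.80]{Kel}. Assumption~\ref{closure} is a smallness property that \cite{Ten} uses too. We could not derive it from local smallness, so on this point we prove less than the printed statement.

\medskip
\noindent\textbf{\underline{Part 2}.}
Section~\ref{sec-raise} is about \cite[Theorem~4.10]{Ten}, which asserts that every weakly sound class is sharply less than the saturation $\P_\alpha$ of the $\alpha$-small weights, for some $\alpha$. Its proof begins by choosing a cardinal that bounds $\Phi$. There need not be one (Example~\ref{counter}), and the correct statement is the following.

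\begin{teoB}
Let $\V_0$ be locally presentable. Then $\Phi\triangleleft\P_\alpha$ for some $\alpha$ if and only if $\Phi\subseteq\P_\lambda$ for some $\lambda$.
\end{teoB}

As in \cite{Ten}, we compare the left and right Kan extensions along $\C\hookrightarrow\Phi\C$. We replace the appeal to a theorem on intersections of accessible $\V$-categories by a single chain construction, and we raise the cardinal only once. Chain arguments of this kind go back to Ulmer; see \cite{Pos} for the history.

\medskip
\noindent\textbf{\underline{Part 3}.}
Section~\ref{sec-alg} is about the equational theories of Rosick\'y and Tendas \cite{RT}. It depends only on Section~\ref{sec-back}. Write $\Phi\I$ for the closure of the unit in $\V$ under $\Phi$-colimits.

\begin{teoC}
Let $\V_0$ be locally presentable. Up to equivalence, the following describe the same $\V$-categories, all of them locally $\Phi$-presentable:
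\begin{enumerate}
\item models of a $\Phi$-ary equational theory with extended terms;
\item models of a $\Phi$-ary equational theory with recursively generated terms;
\item algebras of a monad on $\V$ that preserves $\Phi$-flat colimits;
\item cocomplete $\V$-categories with a $\Phi$-presentable, $\V$-projective object that is a strong generator;
\item $\V$-functors from a $\Phi\I$-theory to $\V$ that preserve $\Phi\I$-powers.
\end{enumerate}
\end{teoC}

The difficulty is to reach (2). The proof in \cite{Ten} passes from a monad to a theory $\T$ by the correspondence of Bourke and Garner \cite{BG}. It then fixes a dense generator of $\V_0$, takes a symbol for every map from a generating object into a hom-object of $\T$, and imposes four families of equations. This gives an isomorphism of ordinary categories, which a further lemma enriches. The converse uses the monadicity theorem of Lucyshyn-Wright and Parker \cite{LP2}.

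We need none of these steps. For a monad $T$ we take one symbol $\sigma_X$ of arity $(X,TX)$ for each $X\in\Phi\I$, subject to
\[
\sigma_X(f)\circ\eta_X=f,\qquad \sigma_X(f)\circ g^\dagger=\sigma_Y(\sigma_X(f)\circ g),
\]
where $g^\dagger$ is the Kleisli extension of $g$. The power rule for terms lets the second law be written as a single equation for each pair $X,Y$, with $g$ as a parameter. The same equations also describe the models in (5).

These two laws are not new. They define algebras for a monad in extension form \cite{Man} and for an enriched relative monad \cite{AM}. Written element by element, they present monads on posets and on relational structures \cite{ADV,AFMS,FMS}. The signature is that of the canonical presentations of \cite{KP,LP1}, whose equations are formulated through a free monad. Our contribution is to observe that the laws are equations between recursively generated terms over any base, and that the whole theorem follows quickly from this.

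\section{Background}\label{sec-back}

The base $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed, complete, and cocomplete, and our notation is that of \cite{Kel}. For a small $\C$ we put $\hC=[\C\op,\V]$, with Yoneda embedding $\y$. The free cocompletion $\Phi\C$ is the closure of the representables in $\hC$ under $\Phi$-colimits, and $\Phi$ is \emph{locally small} if every such $\Phi\C$ is small.

A weight $M\in\hC$ is \emph{$\Phi$-flat} if $M*-\colon[\C,\V]\to\V$ is $\Phi$-continuous. We shorten this to \emph{flat} when $\Phi$ is understood. Flat weights are $\Phi$-continuous. They contain the representables, are closed under flat colimits, and form the free cocompletion $\Phi^+\C$ under flat colimits \cite{KS}.

Let $\A$ have flat colimits. An object $A$ is \emph{$\Phi$-presentable} if $\A(A,-)$ preserves them. These objects span a subcategory $\A_\Phi$, which is closed under existing $\Phi$-colimits because flat colimits commute with $\Phi$-limits in $\V$. One calls $\A$ \emph{$\Phi$-accessible} if all its objects are flat colimits of objects from one small subcategory of $\A_\Phi$. A small full subcategory $H\colon\C\hookrightarrow\A$ is a \emph{strong generator} if its nerve $\A(H,1)\colon\A\to\hC$ is conservative. Finally, $\A$ is \emph{locally $\Phi$-presentable} if it is cocomplete and has a strong generator contained in $\A_\Phi$.

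The next two lemmas are standard (compare \cite[Proposition~4.3]{KS} and \cite[Section~3]{LT}).

\begin{lema}\label{recognition}
Let $\A$ have flat colimits, let $H\colon\C\hookrightarrow\A$ be a small full subcategory of $\Phi$-presentable objects, and put $N=\A(H,1)$. Then $N$ induces an equivalence $\A\simeq\Phi^+\C$ in each of these cases:
\begin{enumerate}
\item[(a)] every object of $\A$ is a flat colimit of objects of $\C$;
\item[(b)] $N$ is conservative and all its values are flat.
\end{enumerate}
\end{lema}
\begin{proof}
Since $N$ preserves flat colimits and $NH\cong\y$, the unit $M\to N(M*H)$ is invertible for every flat $M$. Hence $-*H\colon\Phi^+\C\to\A$ is fully faithful, and it remains to see that it is essentially surjective. In case (a), use $W*HD\cong(W*\y D)*H$. In case (b), the counit $NA*H\to A$ is inverted by $N$, by a triangle identity, and so is invertible.
\end{proof}

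Thus the $\Phi$-accessible $\V$-categories are those equivalent to some $\Phi^+\C$. From now on $\Phi$ is locally small and weakly sound.

\begin{lema}\label{decomposition}
Let $K\colon\Phi\C\hookrightarrow\hC$ be the inclusion and $R=\hC(K,1)\colon\hC\to\widehat{\Phi\C}$. Then $R$ preserves flat colimits and $RK\cong\y$. For every $X\in\hC$, the weight $RX$ is flat and $X\cong RX*K$.
\end{lema}
\begin{proof}
The representables are $\Phi$-presentable, hence so is all of $\Phi\C$. The weight $RX$ is $\Phi$-continuous, hence flat. Finally $K$ is dense, since $\Phi\C$ contains the representables \cite[Theorem~5.13]{Kel}.
\end{proof}

\section{Soundness and presentable categories}\label{sec-pres}

\begin{as}\label{closure}
In this section only, we assume that the closure under $\Phi$-colimits of a small subcategory of a cocomplete $\V$-category is small.
\end{as}

This holds whenever $\Phi$ is a set of weights or the saturation of one \cite[Section~3.5]{Kel}. It is used without argument in \cite[Proposition~3.7(3)]{Ten}. We need it only for $(1)\Rightarrow(4)$.

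\begin{teo}\label{presentable}
For a $\V$-category $\K$, these conditions are equivalent:
\begin{enumerate}
\item it is locally $\Phi$-presentable;
\item it is cocomplete and $\Phi$-accessible;
\item it is complete and $\Phi$-accessible;
\item it is equivalent to $\Phi\Cont(\C\op,\V)$ for a small $\Phi$-cocomplete $\C$;
\item it is equivalent to a reflective subcategory of some $\hC$ that is closed under flat colimits.
\end{enumerate}
In that case also $\K\simeq\Phi\Cont(\K_\Phi\op,\V)$.
\end{teo}
\begin{proof}
$(1)\Rightarrow(4)$. Let $\C\subseteq\K_\Phi$ be the closure of the strong generator under $\Phi$-colimits. Its nerve is conservative and has $\Phi$-continuous values. By weak soundness $\Phi\Cont(\C\op,\V)=\Phi^+\C$, so Lemma~\ref{recognition}(b) applies.

$(4)\Rightarrow(3)$. The subcategory $\Phi\Cont(\C\op,\V)=\Phi^+\C$ is closed in $\hC$ under limits.

$(3)\Rightarrow(5)$. We may take $\K=\Phi^+\C$. The inclusion in $\hC$ is the nerve of $H\colon\C\hookrightarrow\K$, and so is continuous. The objects of $\hC$ that have a reflection in $\K$ are closed under flat colimits, since $\K$ has these. By Lemma~\ref{decomposition} it therefore suffices to represent $F=\hC(P,-)\colon\K\to\V$ for $P\in\Phi\C$.

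Put $W=FH$ and $Q=\{W,H\}$, with projections $p\colon W\to\K(Q,H-)$. As $F$ is continuous, $FQ\cong[\C,\V](W,W)$. So $1_W$ gives a map $u\colon\K(Q,-)\to F$ with $uH\circ p=1_W$. As $F$ preserves flat colimits, $F\cong\Lan_HW$. So $p$ extends to $v\colon F\to\K(Q,-)$, and $uv=1$. Idempotents split in $\K$, hence $F$ is representable.

$(5)\Rightarrow(1)$. A reflective subcategory of $\hC$ is cocomplete. The reflections of the representables represent the evaluation functors, which are jointly conservative and preserve flat colimits.

Now $(1)$ implies $(2)$ by way of $(3)$, and $(2)$ implies $(1)$ by Lemma~\ref{recognition}(a).

For the last claim, take $\K=\Phi^+\C$ as in the first step. If $M\in\K_\Phi$, then $\hC(M,-)$ preserves the colimit $M*\y$, which puts $M$ in the Cauchy completion of $\C$ \cite[Proposition~6.14]{KS}. Presheaves on $\K_\Phi$ are thus equivalent, by restriction, to presheaves on $\C$. A $\Phi$-continuous one restricts to an object $X$ of $\K$, and is therefore $\K(-,X)$. Conversely, each $\K(-,X)$ is $\Phi$-continuous.
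\end{proof}

\section{Soundness and the index of accessibility}\label{sec-raise}

In this section $\V_0$ is locally presentable. All cardinals are regular, and large enough for $\V$ to be locally presentable at them as a closed category. We use three known facts.

\begin{enumerate}
\item[(A)] The category $\hC_0$ is locally $\lambda$-presentable, and its $\lambda$-presentable objects are those of $\P_\lambda\C$. Conical $\lambda$-filtered colimits are $\P_\lambda$-flat \cite{Kel2}.
\item[(B)] Every object of $\P_\lambda\C$ is a $\lambda$-small weighted colimit of representables; that is, the $\lambda$-small weights are pre-saturated \cite[Examples~3.6(2)]{LT}. Up to isomorphism these weights form a set.
\item[(C)] For each $\lambda$ there are arbitrarily large $\alpha\triangleright\lambda$. For such an $\alpha$, every $\alpha$-presentable object of a $\lambda$-accessible category is an $\alpha$-small $\lambda$-filtered colimit of $\lambda$-presentable objects \cite[2.3.6 and 2.3.11]{MP}.
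\end{enumerate}

Put $\Phi^+_\alpha=\Phi^+\cap\P_\alpha$, so that $\Phi^+_\alpha\C$ consists of the flat $\alpha$-presentable presheaves. We write $\Phi\triangleleft\P_\alpha$ if $\Phi\subseteq\P_\alpha$ and, for all small $\C$, the $\V$-category $\Phi^+\C$ is the free cocompletion of $\Phi^+_\alpha\C$ under $\P_\alpha$-flat colimits. This is the first of the five defining conditions in \cite[Theorem~4.6]{Ten}. The other four are checked in Remark~\ref{five}.

Let $H\colon\C\hookrightarrow\Phi\C$ be the inclusion, $L=\Lan_{H\op}\colon\hC\to\widehat{\Phi\C}$, and $R$ as in Lemma~\ref{decomposition}. The $\V$-functor $L$ is fully faithful and cocontinuous, so its essential image is closed under colimits. Like any left Kan extension functor between presheaf categories, it preserves $\alpha$-presentable objects.

\begin{lema}\label{criterion}
If $M\in\hC$ is flat then $RM\cong LM$. Conversely, if $RM$ is in the essential image of $L$ then $M$ is flat.
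\end{lema}
\begin{proof}
For flat $M$ we have $RM\cong M*R\y\cong M*\y H\cong LM$. If $RM\cong LZ$, then restricting along $H$ gives $M\cong Z$. Hence $M*G\cong LM*\Ran_HG\cong RM*\Ran_HG$, naturally in $G\in[\C,\V]$. This is $\Phi$-continuous in $G$, because $\Ran_H$ is continuous and $RM$ is flat.
\end{proof}

\begin{prop}\label{chain}
Let $\Phi\subseteq\P_\lambda$ and $\lambda<\alpha$. If $R$ preserves $\alpha$-presentable objects for every small $\C$, then $\Phi\triangleleft\P_\alpha$.
\end{prop}
\begin{proof}
Note that $\lambda$-filtered colimits are flat, so $R$ preserves them. Write a flat $M$ as an $\alpha$-directed colimit of $\alpha$-presentable objects $M_i$. By Lemma~\ref{criterion},
\[
\colim_i RM_i\cong RM\cong LM\cong\colim_k LM_k,
\]
and all the $RM_i$ and $LM_k$ are $\alpha$-presentable. Thus $RM_i\to RM$ factors through some $LM_k$, and $LM_k\to RM$ factors through some $RM_j$. After enlarging $j$, we have $j\geq i$ and the composite $RM_i\to LM_k\to RM_j$ is the transition map.

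Starting from any $i$, repeat the step $i\mapsto j$, taking upper bounds at limit stages, to get a chain $(i_\xi)_{\xi<\lambda}$. The object $N=\colim_\xi M_{i_\xi}$ is $\alpha$-presentable, and $M_i\to M$ factors through it. Insert the chosen objects $LM_k$ between the successive terms of the chain $(RM_{i_\xi})$. They form a cofinal subchain of the result, so $RN$ is a colimit of objects in the image of $L$. By Lemma~\ref{criterion}, $N$ is flat.

So every map to $M$ from an $\alpha$-presentable object factors through an object of $\Phi^+_\alpha\C$. The flat objects are therefore cofinal in the canonical $\alpha$-filtered diagram of $M$, and $M$ is an $\alpha$-filtered colimit of objects of $\Phi^+_\alpha\C$. These objects are $\P_\alpha$-presentable, and $\Phi^+\C$ is closed in $\hC$ under $\P_\alpha$-flat colimits. Now apply Lemma~\ref{recognition}(a) to the class $\P_\alpha$.
\end{proof}

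\begin{teo}\label{raising}
There is an $\alpha$ with $\Phi\triangleleft\P_\alpha$ if and only if $\Phi\subseteq\P_\lambda$ for some $\lambda$. In that case there is a $\beta$ with $\Phi^+_\beta(\Phi\C)=\P_\beta\C$ for all small $\C$, and for any such $\beta$ every $\alpha\triangleright\beta$ will do.
\end{teo}
\begin{proof}
The condition is necessary by definition. Let $\Phi\subseteq\P_\lambda$. Choose $\alpha\triangleright\lambda$ so large that $RW\in\widehat{\Phi\B}$ is $\alpha$-presentable for every $\lambda$-small weight $W\in\widehat\B$.

By (B), a $\lambda$-presentable $X\in\hC$ has the form $\Lan_{D\op}W$ for such a $W$ and some $D\colon\B\to\C$. The cocontinuous $\V$-functor $\Lan_{D\op}$ restricts to $D'\colon\Phi\B\to\Phi\C$. Applying it to $W\cong RW*K$ gives $X\cong RW*KD'$. This colimit is flat, so $RX\cong RW*\y D'\cong\Lan_{D'^{\,\mathrm{op}}}RW$, which is $\alpha$-presentable. By (C), and since it preserves $\lambda$-filtered colimits, $R$ preserves all $\alpha$-presentable objects. Proposition~\ref{chain} gives $\Phi\triangleleft\P_\alpha$.

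Moreover, each $X\in\P_\alpha\C$ is the colimit $RX*K$, whose weight lies in $\Phi^+_\alpha$. So $\beta=\alpha$ satisfies the stated equality.

Finally, take any $\beta$ that satisfies it. Then $\Phi\subseteq\P_\beta$. Also $R$ preserves $\beta$-presentable objects, since it sends $\Phi\C$ to representables and preserves $\Phi^+_\beta$-colimits. For $\alpha\triangleright\beta$, conclude by (C) and Proposition~\ref{chain} with $\lambda=\beta$.
\end{proof}

\begin{obs}\label{five}
The remaining conditions of \cite[Theorem~4.6]{Ten} follow directly. Put $\A=\Phi^+\C$ and $\F=\Phi^+_\alpha\C$.

By Lemma~\ref{recognition}, the right Kan extension $\hC(-,M)\colon\F\op\to\V$ of a flat $M$ is $\P_\alpha$-flat; this is condition (2). An $\alpha$-presentable object of $\A$ is a retract of an object of $\F$, so $\A_\alpha=\F$; this gives (5). In particular $\A_\Phi$ is small, and taking $\C=\A_\Phi$ gives (3). For (4), every object of $\A_\alpha$ is now a $\Phi^+_\alpha$-colimit of objects of $\A_\Phi$. A $\V$-functor that preserves flat colimits and $\Phi$-presentable objects therefore sends it to an $\alpha$-presentable object.
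\end{obs}

\begin{es}\label{counter}
Let $\V=\{0\leq1\}$, so that small $\V$-categories are preorders and presheaves are down-sets. The class $\Phi$ of all weights is locally small. It is weakly sound, since a down-set of a complete lattice that is closed under joins is principal. But $\Phi\not\subseteq\P_\alpha$ for every $\alpha$, since the largest down-set of a discrete set of cardinality $\alpha$ is not generated by fewer than $\alpha$ elements. So \cite[Theorem~4.10]{Ten} fails as printed.

Nor is there an $\alpha$ for which $\Phi$-accessibility implies $\alpha$-accessibility. Here the flat weights are the principal down-sets, so every small poset is $\Phi$-accessible. The ordinal $\alpha$, however, lacks $\alpha$-directed joins.
\end{es}

\begin{obs}
Proposition~\ref{chain} cannot be extended to $\alpha=\lambda$. For finite products and $\V=\mathbf{Set}$ its other hypotheses hold with $\alpha=\lambda=\aleph_0$. Yet Kawase \cite{Kaw} has shown that a free cocompletion under sifted colimits need not be finitely accessible.
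\end{obs}

\section{Soundness and equational theories}\label{sec-alg}

Let $\I$ be the unit $\V$-category, so that $\widehat\I=\V$. We abbreviate $\Phi\I$ to $\J$. It is small and consists of $\Phi$-presentable objects. It is closed under tensor products: for $Y\in\J$, the objects $X$ with $X\otimes Y\in\J$ include $I$ and are closed under $\Phi$-colimits. By Lemma~\ref{decomposition}, every $S\colon\V\to\V$ that preserves flat colimits satisfies
\begin{equation}\label{coend}
SA\cong\int^{X\in\J}[X,A]\otimes SX,
\end{equation}
with coprojections $f\otimes s\mapsto Sf(s)$. This is the only use of soundness in the section.

\begin{nota}
As just now, we use variables to name morphisms of $\V$. A formula in which each variable occurs exactly once stands for the corresponding morphism out of the tensor product of their types. In such formulas $\circ$ is internal composition, and $Sf$ refers to the action of $S$ on hom-objects.
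\end{nota}

\subsection{Languages and their models}

We recall the definitions from \cite{RT,Ten}, writing $A^X=[X,A]$. A \emph{language} $\LL$ is a set of symbols $\omega:(X,Y)$ with $X,Y\in\V$. A \emph{structure} is an object $A$ with a map $\omega_A\colon A^X\to A^Y$ for each symbol. Structures form a $\V$-category $\Str(\LL)$, with forgetful $\V$-functor $U$. Its hom-object from $A$ to $B$ is the joint equalizer in $[A,B]$ of the equations $h\circ\omega_A(f)=\omega_B(h\circ f)$.

The \emph{standard}, or recursively generated, terms and their interpretations are as follows.
\begin{itemize}
\item A morphism $k\colon Y\to X$ of $\V$ is an $(X,Y)$-ary term, interpreted as $A^k$.
\item A symbol $\omega$ is a term, interpreted as $\omega_A$.
\item For an $(X,Y)$-ary term $t$ and $Z\in\V$, there is a $(Z\otimes X,Z\otimes Y)$-ary term $t^Z$, interpreted as $(t_A)^Z$.
\item For $(X_j,Y_j)$-ary terms $t_j$ and a $(\sum_j Y_j,W)$-ary term $s$, there is a $(\sum_j X_j,W)$-ary term $s((t_j)_j)$, interpreted as $s_A\circ\prod_j(t_j)_A$.
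\end{itemize}
An \emph{extended term} of arity $(X,Y)$ is a map from the free structure on $Y$ to the free structure on $X$. By Yoneda, this is a $\V$-natural map $(U-)^X\to(U-)^Y$. By induction, every standard term defines one.

An \emph{equational theory} $\EE$ is a set of equations between terms of equal arity, and its models span $\Mod(\EE)\subseteq\Str(\LL)$. It is \emph{$\Phi$-ary} if every symbol and every equation has its input arity $X$ in $\J$. As in \cite{Ten}, output arities and intermediate arities are unrestricted.

\begin{prop}\label{models}
Let $\V_0$ be locally presentable and $\EE$ be $\Phi$-ary, with extended terms allowed. Then $\K=\Mod(\EE)$ is cocomplete. Moreover $U\colon\K\to\V$ is representable and conservative, and creates flat colimits and coequalizers of $U$-split pairs.
\end{prop}
\begin{proof}
Let $SA$ and $S'A$ be the coproducts of the objects $Y\otimes[X,A]$ over the arities $(X,Y)$ of the symbols and of the equations, respectively. Structures are the algebras $SA\to A$, and models are those on which two given $\V$-natural maps $S'U\rightrightarrows U$ agree. Hence $U$ is conservative, creates limits, and creates every colimit that $S$ and $S'$ preserve. Indeed, the universal property induces the structure map, and the two maps agree at the limit or colimit because they agree on the diagram. Both $S$ and $S'$ preserve split coequalizers, and they preserve flat colimits since each $X$ is in $\J$.

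The functors $S_0$ and $S'_0$ are accessible, being coproducts of composites of left and right adjoints. Inserters and equifiers of accessible functors are accessible, with accessible projections \cite[2.72 and 2.76]{AR}. So $\K_0$ and $U_0$ are accessible. As $\K_0$ is complete, it is locally presentable \cite[2.47]{AR}.

It follows that every continuous $F\colon\K\to\V$ with $F_0$ accessible is representable. For $F_0$ has a left adjoint \cite[1.66]{AR}, this is enriched because $F$ preserves powers \cite[Theorem~4.85]{Kel}, and its value at $I$ represents $F$. This applies to $U$. It also applies to $B\mapsto\{W,\K(D-,B)\}$ for any weight $W$ and diagram $D$, since this is built by small limits from functors $[Z,U-]$. Its representing object is the colimit $W*D$.
\end{proof}

\subsection{One presentation for theories and monads}

A \emph{$\J$-theory} is an identity-on-objects $\V$-functor $\J\op\to\T$ that preserves powers by objects of $\J$. Write $\J\Pw(\T,\V)$ for the $\V$-category of $\V$-functors $\T\to\V$ that preserve these powers.

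Put $TX=\T(X,I)$, and denote composition in $\T$ by a dot. Each $Y$ is the power of $I$ by $Y$ in $\T$, with projections $\eta_Y\colon Y\to TY$. So we may identify
\[
\T(X,Y)=[Y,TX],\qquad g(y)=\eta_Y(y)\cdot g .
\]
For $g\in[Y,TX]$, define $g^\dagger\in[TY,TX]$ by $g^\dagger(t)=t\cdot g$. The identity of $X$ is then $\eta_X$, and composition is $k\cdot g=g^\dagger\circ k$.

\begin{Def}
The theory $\EE_\T$ has one symbol $\sigma_X:(X,TX)$ for each $X\in\J$. For $X,Y\in\J$ it has the equations
\[
\eta_X(\sigma_X)=1_X,\qquad e(\sigma_X)=\sigma_Y^{Z}(\mathrm{ev}(\sigma_X)).
\]
Here $Z=[Y,TX]$, the map $\mathrm{ev}\colon Z\otimes Y\to TX$ is evaluation, and $e\colon Z\otimes TY\to TX$ is $g\otimes t\mapsto g^\dagger(t)$.
\end{Def}

These equations are between standard terms, and have arities $(X,X)$ and $(X,Z\otimes TY)$. So $\EE_\T$ is $\Phi$-ary. In a structure $A$, with variables $f\in[X,A]$ and $g\in[Y,TX]$, they read
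\begin{align}
\sigma_X(f)\circ\eta_X&=f,\tag{U}\label{U}\\
\sigma_X(f)\circ g^\dagger&=\sigma_Y(\sigma_X(f)\circ g).\tag{M}\label{M}
\end{align}

\begin{prop}\label{theory}
For every $\J$-theory $\T$ we have $\Mod(\EE_\T)\simeq\J\Pw(\T,\V)$.
\end{prop}
\begin{proof}
Given a structure $A$, put $M_AX=[X,A]$. For $g\in\T(X,Y)$ put
\begin{equation}\label{action}
M_A(g)(f)=\sigma_X(f)\circ g.
\end{equation}
Preservation of identities is \eqref{U}. Preservation of composition says that
\[
\sigma_X(f)\circ g^\dagger\circ k=\sigma_Y(\sigma_X(f)\circ g)\circ k
\]
for $k\in\T(Y,Y')$. This follows from \eqref{M}, and is \eqref{M} when $Y'=I$. So $M_A$ is a $\V$-functor exactly when $A$ is a model. In that case $M_A(\eta_X(x))(f)=f(x)$ by \eqref{U}, so $M_A$ preserves the $\J$-powers of $I$. It then preserves all $\J$-powers, because $Y^X\cong I^{X\otimes Y}$ in $\T$.

Conversely, let $M$ preserve $\J$-powers and put $A=MI$. Up to isomorphism we have $MX=[X,A]$ and $M(\eta_X(x))(f)=f(x)$. Define $\sigma_X(f)(t)=M(t)(f)$ for $t\in TX$. Then
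\[
M(g)(f)(y)=M(\eta_Y(y)\cdot g)(f)=\sigma_X(f)(g(y)),
\]
so $M=M_A$.

For the hom-objects, a map $P\to[\T,\V](M_A,M_B)$ is a $\V$-natural family $P\otimes[X,A]\to[X,B]$. Naturality at the projections $\eta_X$ forces it to be $p\otimes f\mapsto h(p)\circ f$ for a unique $h\colon P\to[A,B]$. By \eqref{action}, such a family is $\V$-natural exactly when $h(p)\circ\sigma_X(f)=\sigma_X(h(p)\circ f)$. Thus $[\T,\V](M_A,M_B)$ and $\Mod(\EE_\T)(A,B)$ are the same subobject of $[A,B]$, and both inherit their composition from $\V$.
\end{proof}

Now let $(T,\eta,\mu)$ be a monad on $\V$, and let $\T$ be the opposite of the full subcategory of its Kleisli $\V$-category on the objects of $\J$. The free functor preserves copowers, so $\T$ is a $\J$-theory. The notations $TX$ and $\eta_X$ agree with those above, and $g^\dagger=\mu_X\circ Tg$.

\begin{prop}\label{monad}
If $T$ preserves flat colimits, then $\Alg(T)\cong\Mod(\EE_\T)$ over $\V$.
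\end{prop}
\begin{proof}
In a model, substitute $g=\eta_X\circ k$ in \eqref{M}, where $k\in[Y,X]$. Since $g^\dagger=Tk$, equation \eqref{U} gives $\sigma_X(f)\circ Tk=\sigma_Y(f\circ k)$. So the maps $[X,A]\otimes TX\to A$ are $\V$-natural in $X$. By \eqref{coend}, there is a unique $a\colon TA\to A$ with
\[
\sigma_X(f)=a\circ Tf .
\]

Take any $a\colon TA\to A$, and define $\sigma$ by this formula. Then \eqref{U} reads $a\circ\eta_A\circ f=f$. Taking $X=I$ shows that this is equivalent to $a\circ\eta_A=1$. Equation \eqref{M} reads
\[
a\circ\mu_A\circ T(Tf\circ g)=a\circ Ta\circ T(Tf\circ g).
\]
This is equivalent to $a\circ\mu_A=a\circ Ta$, because the composites
\[
[X,A]\otimes[Y,TX]\otimes TY\longrightarrow[Y,TA]\otimes TY\longrightarrow TTA,
\]
given by $f\otimes g\otimes t\mapsto T(Tf\circ g)(t)$, are jointly epimorphic. To see this, apply \eqref{coend} to $[Y,T-]$ at $A$ for the first arrow, and to $T$ at $TA$ for the second. So models and algebras on $A$ are in bijection.

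The hom-object between models $(A,a)$ and $(B,b)$ is cut out of $[A,B]$ by the equations $h\circ a\circ Tf=b\circ Th\circ Tf$. By \eqref{coend} these amount to $h\circ a=b\circ Th$, which defines the hom-object of $\Alg(T)$.
\end{proof}

\subsection{The main theorem}

An object $G$ of $\K$ is \emph{$\V$-projective} if $\K(G,-)$ preserves coequalizers of $\K(G,-)$-split pairs. We use the enriched Beck theorem \cite[Theorem~II.2.1]{Dub}: a conservative $\V$-functor $U$ with a left adjoint is monadic if its domain has, and $U$ preserves, coequalizers of $U$-split pairs.

\begin{teo}\label{main}
Let $\V_0$ be locally presentable. For a $\V$-category $\K$, these conditions are equivalent:
\begin{enumerate}
\item $\K\simeq\Mod(\EE)$ for some $\Phi$-ary $\EE$ with extended terms;
\item $\K\simeq\Mod(\EE)$ for some $\Phi$-ary $\EE$ with standard terms only;
\item $\K\simeq\Alg(T)$ for some monad $T$ on $\V$ that preserves $\Phi$-flat colimits;
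\item $\K$ is cocomplete, and some $\Phi$-presentable and $\V$-projective object $G$ is a strong generator;
\item $\K\simeq\J\Pw(\T,\V)$ for some $\J$-theory $\T$.
\end{enumerate}
Such a $\K$ is locally $\Phi$-presentable.
\end{teo}
\begin{proof}
$(3)\Rightarrow(5)$ follows from Propositions~\ref{monad} and~\ref{theory}. $(5)\Rightarrow(2)$ is Proposition~\ref{theory}. $(2)\Rightarrow(1)$ holds because standard terms define extended ones.

$(1)\Rightarrow(4)$. Use Proposition~\ref{models}, and let $G$ represent $U$.

$(4)\Rightarrow(3)$. The $\V$-functor $\K(G,-)$ has the left adjoint $X\mapsto X\cdot G$, and is monadic by Beck's theorem. Both adjoints preserve flat colimits, so the monad does too.

The last assertion is immediate from (4).
\end{proof}

\begin{obs}
Local presentability of $\V_0$ is needed only in Proposition~\ref{models}. The implications $(4)\Rightarrow(3)\Rightarrow(5)\Rightarrow(2)$ hold over every complete and cocomplete symmetric monoidal closed base. In particular they apply to compactly generated spaces, with $\Phi$ the class of finite products.
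\end{obs}

\end{document}
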